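\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{pbm}[thm]{Problem}

\newcommand{\ph}{\varphi}
\newcommand{\dt}{\delta}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Lip}{{\mathrm{Lip}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\Th}{{\widehat{\Theta}}}

\title[Semiprojectivity and hyperbolic groups]{Semiprojectivity of
 boundary actions and a characterization of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study semiprojectivity for actions of discrete groups, with respect
to homomorphisms which are equivariant up to a cocycle.
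For a countable group~$G,$ we show that these conditions are equivalent:
\begin{itemize}
\item
$G$ is word hyperbolic.
\item
$G$ has a cocycle semiprojective action on $C(X)$ for some nonempty
compact metrizable space~$X.$
\item
$G$ has a cocycle semiprojective action on some unital C*-algebra
with a tracial state.
\end{itemize}
For an infinite hyperbolic group one can take $X$ to be the Gromov
boundary, whatever its dimension.
In fact, an approximate covariant representation of the boundary action
with small defect~$\dt,$ in any unital C*-algebra, is within a constant
multiple of $\dt$ of an exact one.
It follows that $C(\partial G) \rtimes G$ is graded semiprojective.
\end{abstract}

\maketitle

Phillips introduced equivariant semiprojectivity in~\cite{Ph},
and established it for compact groups acting on finite dimensional
C*-algebras, or quasifreely on the Cuntz algebras ${\mathcal{O}}_d$
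with $d$ finite.
He doubted that the notion would be of interest for noncompact groups.
In the same paper he showed that $C^*(G)$ is graded semiprojective for
finite~$G,$ and took this as a sign of a larger theory.
Phillips, S{\o}rensen, and Thiel~\cite{PST} later found equivariantly
semiprojective actions of all countable groups, on free products.
They also showed that the trivial action of a noncompact group on a
nonzero algebra is never semiprojective in the nonunital category.

Here we determine which countable groups act semiprojectively on a
compact space.
With the original definition, the doubts in~\cite{Ph} are justified:
if the group is infinite, the space must be a point
(Proposition~\ref{P-Strict}).
The answer changes once morphisms are allowed to carry a cocycle,
as they are in the classification of group actions~\cite{Sz, GS}.
This change amounts to replacing equivariant homomorphisms by graded
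homomorphisms of crossed products.
We prove that the groups which then occur are exactly the word
hyperbolic groups (Theorem~\ref{T-Main}).
The finite groups, acting on a point, are the case treated in
Theorem~6.9 of~\cite{Ph}.

The main step is a stability theorem for the action of a hyperbolic
group $G$ on its boundary (Theorem~\ref{T-Stab}).
A covariant representation must satisfy the relations of
$C(\partial G),$ the relations of~$G,$ and the covariance relations.
In general, neither of the first two sets of relations is stable.
The algebra $C(\partial G)$ is not semiprojective if
$\dim (\partial G) \geq 2$~\cite{ST}, and surface groups have
approximate representations which are far from true ones~\cite{Kz}.
We show that the three sets together are always stable, in arbitrary
C*-algebras and with a linear estimate.
For example, the action on $C(S^n)$ of the fundamental group of a closed
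hyperbolic $(n+1)$-manifold is cocycle semiprojective for every~$n \geq 1.$

The closest earlier results that we know concern perturbations within
the commutative world.
Sullivan~\cite{Su} proved structural stability for convex cocompact
Kleinian groups, and his method was extended in~\cite{KKL}.
For boundary actions of all hyperbolic groups, Mann, Manning, and
Weisman~\cite{MMW} proved topological stability, and Doucha~\cite{Do}
proved shadowing.
These last two statements correspond to the case of our theorem in which
only the covariance relations are perturbed (Corollary~\ref{C-Top}).
On the C*-algebra side, for torsion free $G$ one can deduce ordinary
semiprojectivity of $C(\partial G) \rtimes G$ from Enders' theorem on
Kirchberg algebras~\cite{En} and the K-theory computation
in~\cite{EM}.
That argument depends on classification, and gives neither an estimate
nor control of the grading.
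Our proof uses no K-theory.

Section~\ref{S-Basic} gives the definitions and explains why cocycles
are needed.
Section~\ref{S-Geom} isolates the geometry that we use.
The stability theorem is proved in Section~\ref{S-Stab}, and
semiprojectivity is deduced from it in Section~\ref{S-Sj}.
Section~\ref{S-Conv} contains the converse.

\section{Definitions and basic results}\label{S-Basic}

Throughout, $G$ is a countable discrete group, a $G$-algebra is a unital
C*-algebra with an action of~$G,$ and homomorphisms are unital.
Crossed products are full crossed products, and $U_g$ denotes the
standard unitary for $g \in G.$
If $G$ acts on~$X,$ we write $(g \cdot f)(x) = f(g^{-1} x).$

The following morphisms are those of~\cite{Sz}.

\begin{dfn}\label{D-Mor}
Let $(A, \alpha)$ and $(C, \gamma)$ be $G$-algebras.
A \emph{cocycle morphism} from $A$ to $C$ is a pair $(\ph, c),$ in which
$\ph \colon A \to C$ is a homomorphism and $(c_g)_{g \in G}$ is a family
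of unitaries in~$C,$ such that
\[
c_{gh} = c_g \gamma_g (c_h)
\quad {\mbox{and}} \quad
\ph (\alpha_g (a)) = c_g \gamma_g (\ph (a)) c_g^*
\]
for $g, h \in G$ and $a \in A.$
\end{dfn}

Equivalently, $\ph$ and $g \mapsto c_g U_g$ form a covariant
representation in $C \rtimes G.$

\begin{dfn}\label{D-Sj}
A $G$-algebra $A$ is \emph{cocycle semiprojective} if the following
holds.
Let $C$ be a $G$-algebra, let $J_0 \subset J_1 \subset \cdots$ be
invariant ideals, and let $J$ be the closure of their union.
Then every cocycle morphism $(\ph, c)$ from $A$ to $C/J$ is,
for some~$n,$ the image of a cocycle morphism from $A$ to $C/J_n.$
\end{dfn}

Both $\ph$ and $c$ are to be lifted.
If all cocycles are required to be~$1,$ one gets equivariant
semiprojectivity as in Definition~1.1 of~\cite{Ph}.

The next notion lets us treat several lifting problems at once.

\begin{dfn}\label{D-Weak}
A \emph{weak grading} of a unital C*-algebra $B$ is a family
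$(B_g)_{g \in G}$ of closed subspaces such that $1 \in B_1,$
$B_g B_h \subset B_{gh},$ and $B_g^* = B_{g^{-1}}.$
A quotient of $B$ is weakly graded by the closures of the images of
the spaces~$B_g.$
\end{dfn}

Examples are the gradings of~\cite{Ex}, the family $(C U_g)_{g \in G}$
in $C \rtimes G,$ and the family with $B_g = B$ for all~$g.$
Note that $B_1$ is a C*-algebra.
Therefore, if $b \in B_g$ is invertible, its \emph{unitary part}
$b (b^* b)^{-1/2}$ is again in~$B_g.$

\begin{lem}\label{L-Lift}
Let $B$ be weakly graded and let $\kappa \colon B \to B/J$ be a quotient
map.
Then every unitary $u \in (B/J)_g$ is in $\kappa (B_g).$
\end{lem}

\begin{proof}
Choose $b \in B_g$ such that $\kappa (b)$ is invertible.
Then $u \kappa (b)^{-1} = u \kappa (b^*) \kappa (b b^*)^{-1}$ is in
$(B/J)_1 = \kappa (B_1).$
If $a \in B_1$ lifts this element, then $a b$ lifts~$u.$
\end{proof}

\begin{ntn}\label{N-Linf}
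For a unital C*-algebra~$D,$ we let $G$ act on $\ell^{\infty} (G, D)$ by
$\gamma_g (b)(h) = b (h g).$
\end{ntn}

\begin{prp}\label{P-Strict}
Let $G$ be infinite, and let it act on a compact metric space $(X, d)$
with at least two points.
Then $C(X)$ is not equivariantly semiprojective.
\end{prp}

\begin{proof}
We will construct homomorphisms $\psi^{(n)}_h \colon C(X) \to M_2,$
for $n \geq 1$ and $h \in G,$ such that
\begin{equation}\label{Eq-Asy}
\lim_{n \to \infty} \sup_{h \in G}
 \big\| \psi^{(n)}_h (g \cdot f) - \psi^{(n)}_{hg} (f) \big\| = 0
\end{equation}
for all $f$ and~$g,$ and such that for some $f$ and some $k_n \in G$ the
commutators $[\psi^{(n)}_1 (f), \psi^{(n)}_{k_n} (f)]$ do not tend to
zero.
This suffices.
By~(\ref{Eq-Asy}), these maps define an equivariant homomorphism to
$\prod_n \ell^{\infty} (G, M_2) / \bigoplus_n \ell^{\infty} (G, M_2).$
It has no equivariant lift to a tail of the product, because the
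coordinates of an equivariant homomorphism
$C(X) \to \ell^{\infty} (G, M_2)$ all have the same commutative range.

Fix a proper symmetric length function $\ell$ on~$G,$ and let
$R_{\theta} \in M_2$ be rotation by~$\theta.$
Suppose first that there are $y, z \in X$ and $k_n \to \infty$ such that
$k_n^{-1} y$ and $k_n^{-1} z$ have distinct limits.
We may assume $\ell (k_n) \geq n.$
Take
\[
\psi^{(n)}_h = \Ad (R_{\theta}) \circ
   (\ev_{h^{-1} y} \oplus \ev_{h^{-1} z}),
\qquad
\theta = \tfrac{\pi}{4} \min (1, \ell (h) / n),
\]
and let $f$ separate $y$ from~$z$ and also separate the two limits.

Otherwise, $d (g y, g z) \to 0$ as $g \to \infty$ for all $y, z \in X.$
We claim that there is a fixed point.
Let $M$ be a minimal closed invariant set, let $y \in M,$ and let
$\varepsilon > 0.$
By Baire's theorem there is a nonempty relatively open $V \subset M$
such that $\sup_{z \in V} d (g z, g y) \leq \varepsilon$ for all but
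finitely many~$g.$
Cover $M$ by finitely many translates $a_i V.$
Since $d (g a_i y, g y) \to 0,$ the set $M = g M$ has diameter at most
$4 \varepsilon.$
So $M$ consists of one point~$p,$ as claimed.
Now choose $y \neq p,$ a function $f$ separating these points, and
$k_n \to \infty.$
Set
\[
\psi^{(n)}_h = \begin{cases}
 \ev_{h^{-1} y} \oplus \ev_p & \ell (h) \leq \ell (k_n) / 2 \\
 \Ad (R_{\pi / 4}) \circ (\ev_{h^{-1} k_n y} \oplus \ev_p)
                             & \ell (h) > \ell (k_n) / 2.
\end{cases}
\]
If $h$ and $h g$ fall under different cases, and $n$ is large, then all
the points involved are close to~$p.$
Thus (\ref{Eq-Asy}) holds.
\end{proof}

\section{Geometry of the boundary}\label{S-Geom}

This section records three standard features of a hyperbolic group, in
the quantitative forms that we need.
Null words can be shortened locally, small balls in the boundary can be
expanded to unit size, and the boundary action is amenable.
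For background see Chapters III.H and III.$\Gamma$ of~\cite{BH}.

\begin{ntn}\label{N-Hyp}
Until the end of Section~\ref{S-Sj}, $G$ is an infinite hyperbolic group
and $S$ is a finite symmetric generating set not containing~$1.$
We write $| g |$ for word length, $X = \partial G$ for the boundary, and
$(x | y)$ for the Gromov product on $G \cup X$ based at~$1.$
There is a constant $D$ such that
\begin{equation}\label{Eq-Hyp}
(x | z) \geq \min \big( (x | y), (y | z) \big) - D.
\end{equation}
Fix a visual metric $d$ on~$X.$
Thus $d (x, y)$ is comparable to $a^{- (x | y)}$ for some $a > 1.$
Rays are geodesic rays in the Cayley graph.

We write $O(t)$ for a quantity whose norm is at most a constant
times~$t,$ the constant depending only on $G,$ $S,$ and~$d.$
In $O_n (t)$ the constant may also depend on the integer~$n.$
\end{ntn}

The first feature is Dehn's algorithm.
There is $l_0$ such that every nonempty word in $S$ which represents~$1$
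contains a nongeodesic subword of length at most $l_0 / 2.$

For $g \in G$ and $y, z \in X,$ we have
\begin{align}
(g y | g z) & = (y | z) + | g | - (g^{-1} | y) - (g^{-1} | z) + O(1),
  \label{Eq-G1} \\
(g^{-1} | y) & = | g | - (g | g y) + O(1).
  \label{Eq-G2}
\end{align}
Indeed, for $y, z \in G$ these are identities without error terms.
By~(\ref{Eq-G1}), each $g$ acts by a bi-Lipschitz map.
So $G$ acts by bounded automorphisms on the Banach *-algebra $L$ of
Lipschitz functions on~$X,$ with the norm
$\| f \|_L = \| f \|_{\infty} + \Lip (f).$

\begin{lem}\label{L-Scale}
Let $n \geq 1$ and set $r = a^{-n}.$
There are a finite set~$I,$ distinct elements $g_i \in G,$ closed balls
$V_i \subset X$ with centers $x_i$ and radius $O(r),$ and nonnegative
functions $h_i \in L,$ for $i \in I,$ such that:
\begin{enumerate}
\item\label{Sc1}
$\sum_i h_i^2 = 1,$ the function $h_i$ vanishes off~$V_i,$ and
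$\Lip (h_i) = O (1 / r).$
\item\label{Sc2}
If $s \in S \cup \{ 1 \}$ and $V_i \cap s V_j \neq \varnothing,$ then
$| g_i^{-1} s g_j | = O(1).$
\item\label{Sc3}
If $k \in L$ vanishes off~$V_i,$ then
$\| g_i^{-1} \cdot k \|_L = O \big( \| k \|_{\infty} + r \Lip (k) \big).$
\end{enumerate}
\end{lem}

\begin{proof}
Let the $g_i$ be the elements of length $n$ which lie on rays from~$1,$
and let $x_i$ be the endpoint of one such ray through~$g_i.$
If $x$ is the endpoint of another, then $(x | x_i) \geq n - O(1).$
So there is a constant~$R,$ independent of~$n,$ such that the balls of
radius $R r$ about the $x_i$ cover~$X.$
Let $V_i$ have radius $2 R r.$
By~(\ref{Eq-Hyp}),
\begin{equation}\label{Eq-Shadow}
(g_i | x) \geq n - O(1) \quad {\mbox{for $x \in V_i.$}}
\end{equation}

If $x \in V_i \cap s V_j,$ then also $(s g_j | x) \geq n - O(1).$
Hence $(g_i | s g_j) \geq n - O(1),$ and
$| g_i^{-1} s g_j | = | g_i | + | s g_j | - 2 (g_i | s g_j) = O(1).$
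This is~(\ref{Sc2}).
In particular, each point is in $O(1)$ of the sets~$V_i.$
We therefore get~(\ref{Sc1}) by setting
\[
b_i (x) = \max \big( 0, \, 2 - d (x, x_i) / (R r) \big)
\quad {\mbox{and}} \quad
h_i = b_i \Big( \sum\nolimits_j b_j^2 \Big)^{-1/2}.
\]

For~(\ref{Sc3}), write $g = g_i.$
We must estimate $| k (g y) - k (g z) |,$ and we may assume
$g y \in V_i.$
By (\ref{Eq-G2}) and~(\ref{Eq-Shadow}), $(g^{-1} | y) \leq D_1$ for a
constant~$D_1.$
If $(y | z) \leq D_1 + D,$ then $d (y, z)$ is bounded below, and the
difference is $O (\| k \|_{\infty} d (y, z)).$
Otherwise (\ref{Eq-Hyp}) forces $(g^{-1} | z) \leq D_1 + D.$
Then (\ref{Eq-G1}) gives $d (g y, g z) = O (r d (y, z)),$ and the
difference is $O (r \Lip (k) d (y, z)).$
\end{proof}

The next proof is a variant of the usual proof that the boundary action
is amenable; see Section~5.3 of~\cite{BO}.
The rate $1/n$ will be important.

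\begin{lem}\label{L-Folner}
For each $n \geq 1$ there are probability measures $m_x$ on~$G,$ for
$x \in X,$ supported in a ball about $1$ of radius $O(n),$ such that
$x \mapsto m_x (k)$ is Lipschitz for every $k \in G,$ and
\[
\| s m_x - m_{s x} \|_1 = O (1 / n)
\quad {\mbox{for $s \in S$ and $x \in X.$}}
\]
\end{lem}

\begin{proof}
Since triangles with an ideal vertex are slim, there is an integer $N_0$
with the following property.
If $\gamma$ is a ray and $t \geq | \gamma (0) | + N_0,$ then
$\gamma (t)$ is within $N_0$ of every ray from $1$ to $\gamma (\infty).$
Set $N = n + 1 + N_0.$
Let $\Lambda \geq 2$ bound the Lipschitz constants of the elements
of~$S.$
Choose $\theta > 0$ so small that $d (x, y) \leq \Lambda^{n + 1} \theta$
implies $(x | y) \geq 2 N.$
For $0 \leq j \leq n + 1$ define
\[
E (x, j) = \big\{ \gamma (N) \colon {\mbox{$\gamma$ is a ray, }}
  | \gamma (0) | \leq j, \ d (\gamma (\infty), x) \leq \Lambda^j \theta
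  \big\}.
\]
Let $\gamma_x$ be a ray from $1$ to~$x.$
Then $E (x, j)$ contains the $j + 1$ points
$\gamma_x (N), \ldots, \gamma_x (N + j).$
By the choices of $N$ and~$\theta,$ it lies within distance $O(1)$ of
$\gamma_x ([0, 2 N]),$ so it has $O(n)$ elements.
For $j \leq n,$ $s \in S,$ and $d (x, y) \leq \theta,$ we have
\[
s E (x, j) \subset E (s x, j + 1)
\quad {\mbox{and}} \quad
E (x, j) \subset E (y, j + 1).
\]

Set $\eta_x = \sum_{j = 0}^n \chi_{E (x, j)}.$
Then $\| \eta_x \|_1 \geq n^2 / 2.$
The first inclusion gives
$s \eta_x \leq \eta_{s x} + \chi_{E (s x, n + 1)}.$
Using it also for~$s^{-1},$ we get
$\| s \eta_x - \eta_{s x} \|_1 = O(n).$
In the same way, $\| \eta_x - \eta_y \|_1 = O(n)$ when
$d (x, y) \leq \theta.$
So the normalizations $\nu_x = \eta_x / \| \eta_x \|_1$ satisfy both
estimates with $O (1 / n)$ in place of $O(n).$
Choose a finite Lipschitz partition of unity $(p_j)$ with $p_j$
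supported within $\theta$ of a point~$y_j,$ and set
$m_x = \sum_j p_j (x) \nu_{y_j}.$
Then $\| m_x - \nu_x \|_1 = O (1 / n),$ and the lemma follows.
\end{proof}

\section{Stability of the boundary action}\label{S-Stab}

As in Section~2 of~\cite{Ph} and in~\cite{Kz}, we obtain an exact
representation by iterating a formula which improves an approximate one.
There is no invariant mean to average against, and our formula has two
parts instead.
The first repairs the relations which involve functions, at a bounded
cost in the group relations.
The second repairs the group relations, at a bounded cost in the others.

\begin{dfn}\label{D-Sys}
A \emph{system} in a unital C*-algebra $B$ is a pair $(\ph, u),$ where
$\ph \colon L \to B$ is a bounded unital linear map preserving adjoints,
and $(u_s)_{s \in S}$ is a family of unitaries in~$B.$
For a word $w = s_1 \cdots s_p$ put $u_w = u_{s_1} \cdots u_{s_p}.$
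Let $\mu$ be the supremum of the numbers
\[
\| \ph (f f') - \ph (f) \ph (f') \|
\quad {\mbox{and}} \quad
\| u_s \ph (f) u_s^* - \ph (s \cdot f) \|
\]
for $s \in S$ and $\| f \|_L, \| f' \|_L \leq 1.$
Let $\rho$ be the maximum of $\| u_w - 1 \|$ over the words of length at
most $l_0$ which represent~$1.$
The \emph{defect} of the system is $\dt = \max (\mu, \rho),$ and the
system is \emph{exact} if $\dt = 0.$

The \emph{distance} from $(\ph, u)$ to $(\ph', u')$ is the largest of
the numbers $\| \ph - \ph' \|$ and $\| u_s - u_s' \|.$
We write $\mu',$ $\rho',$ $\dt'$ for the quantities attached to
$(\ph', u').$
If $B$ is weakly graded, a system is \emph{homogeneous} if
$\ph (L) \subset B_1$ and $u_s \in B_s$ for all $s \in S.$
\end{dfn}

We always assume $\dt \leq 1.$
The C*-identity gives $\| \ph \|^2 \leq \| \ph \| + \mu,$ so
$\| \ph \| \leq 2.$
If $f \in L$ is real and $t > \| f \|_{\infty},$ then $t - f = k^2$ for
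a real function $k \in L,$ whence
\begin{equation}\label{Eq-Pos}
\ph (f) \leq t + \mu \| k \|_L^2.
\end{equation}
A step of Dehn's algorithm changes $u_w$ by at most $2 \rho.$
So a word of length $p$ which represents $1$ satisfies
$\| u_w - 1 \| \leq 2 p \rho.$
If $w$ and $w'$ have length at most $p$ and represent the same element,
multiplying both by a word for its inverse gives
\begin{equation}\label{Eq-Dehn}
u_w - u_{w'} = O (p \rho).
\end{equation}
In particular, exact systems are just the restrictions of covariant
representations of $(G, C(X)).$

\begin{dfn}\label{D-Nat}
A rule $(\ph, u) \mapsto (\ph', u'),$ defined on all systems of
sufficiently small defect, is \emph{natural} if it commutes with
homomorphisms $B \to B'$ and takes homogeneous systems to homogeneous
systems.
\end{dfn}

\begin{ntn}\label{N-T}
Let ${\mathcal{A}}$ be the algebraic crossed product of $L$ by~$G.$
Its elements are the finite sums $b = \sum_g f_g g,$ with
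$g f = (g \cdot f) g.$
Put $\| b \| = \sum_g \| f_g \|_L.$
Fix a geodesic word for each $g \in G.$
Given a system, let $v_g$ be the corresponding product of the~$u_s,$ and
define
\[
T_0 \Big( \sum\nolimits_g f_g g \Big) = \sum\nolimits_g \ph (f_g) v_g,
\qquad
T (b) = \tfrac{1}{2} \big( T_0 (b) + T_0 (b^*)^* \big).
\]
Then $T$ is linear and unital, preserves adjoints, and satisfies
$T (f) = \ph (f)$ and $T (s) = u_s + O (\dt).$
For every $l$ there is a constant $K_l$ such that, if $b$ and $b'$ are
supported in the ball of radius $l$ in~$G,$ then
\begin{equation}\label{Eq-T}
\| T (b) \| \leq K_l \| b \|
\quad {\mbox{and}} \quad
\| T (b b') - T (b) T (b') \| \leq K_l \dt \| b \| \| b' \|.
\end{equation}
This follows from~(\ref{Eq-Dehn}) and a bounded number of applications
of the definition of~$\mu.$
We apply $T$ to matrices entrywise.
\end{ntn}

In the next lemma we embed ${\mathcal{A}}$ in a corner of a matrix
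algebra over itself, in such a way that Lipschitz functions become
nearly scalar matrices.
On scalar matrices, $T$ makes no error at all.

\begin{lem}\label{L-A}
For each $n \geq 1$ there is a natural rule, defined for $\dt$
sufficiently small depending on~$n,$ which moves systems a distance
$O_n (\dt)$ and satisfies
\[
\mu' = O (a^{-n} \dt)
\quad {\mbox{and}} \quad
\rho' = O (\dt).
\]
\end{lem}

\begin{proof}
Use the notation of Lemma~\ref{L-Scale}, so that $r = a^{-n}.$
Say that a matrix in $M_I ({\mathcal{A}})$ has \emph{size~$t$} if every
row and column has $O(1)$ nonzero entries, and each entry has norm
$O(t)$ and is supported in a ball of radius $O(1)$ about~$1.$
Sizes are preserved by sums and adjoints, and they multiply under
products.
If $Y$ and $Y'$ have sizes $t$ and~$t',$ then (\ref{Eq-T}) and the Schur
test give
\begin{equation}\label{Eq-Size}
T (Y) = O(t)
\quad {\mbox{and}} \quad
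T (Y) T (Y') = T (Y Y') + O (t t' \dt).
\end{equation}
The point is that these constants do not depend on~$n.$

Let $W$ be the column with entries $g_i^{-1} h_i \in {\mathcal{A}}.$
Then $W^* W = 1,$ so $\Theta (b) = W b W^*$ is multiplicative and
preserves adjoints.
Set $Q = \Theta (1).$
For $f \in L$ and $s \in S \cup \{ 1 \},$
\[
\Theta (f s)_{i, j}
 = \big[ g_i^{-1} \cdot \big( h_i f \, (s \cdot h_j) \big) \big] \,
     g_i^{-1} s g_j.
\]
By Lemma~\ref{L-Scale}, $Q$ and $\Theta (s)$ have size~$1.$

For $f \in L$ let $F_f$ be the scalar diagonal matrix with entries
$f (x_i),$ and define
\[
\Th (f) = \Theta (f) + (1 - Q) F_f (1 - Q).
\]
The map $\Th$ is linear and unital and preserves adjoints, and
$Q \Th (f) = \Th (f) Q = \Theta (f).$
In the estimates which follow, $f$ and $f'$ have norm $O(1)$ in~$L.$
The function $h_i h_j (f - f (x_i))$ has supremum $O(r)$ and Lipschitz
constant $O(1).$
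So Lemma~\ref{L-Scale}(\ref{Sc3}) shows that $\Theta (f) - F_f Q$ has
size~$r.$
Taking adjoints, so does $\Theta (f) - Q F_f.$
Therefore
\[
\Th (f) - F_f
 = \big( \Theta (f) - Q F_f \big)
     + (1 - Q) \big( \Theta (f) - F_f Q \big)
\]
has size~$r.$
Set $\Phi (f) = T (\Th (f)).$
Since $T$ commutes exactly with multiplication by scalar matrices,
(\ref{Eq-Size}) gives, for $Y$ of size~$1,$
\begin{equation}\label{Eq-Key}
\begin{split}
\Phi (f) T (Y) & = T (\Th (f) Y) + O (r \dt), \\
T (Y) \Phi (f) & = T (Y \Th (f)) + O (r \dt).
\end{split}
\end{equation}

The matrix $q = T (Q)$ is selfadjoint, and $q^2 = q + O (\dt).$
Let $P$ be its spectral projection for $(\frac{1}{2}, \infty),$ so that
$P = q + O (\dt).$
Taking $Y = Q$ in~(\ref{Eq-Key}) gives $[\Phi (f), q] = O (r \dt).$
Writing $P$ as a contour integral of resolvents, we get
\begin{equation}\label{Eq-Comm}
[\Phi (f), P] = O (r \dt).
\end{equation}
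Since $F_f F_{f'} = F_{f f'},$ the matrix
$Z = \Th (f) \Th (f') - \Th (f f')$ has size~$r.$
Also $Q Z = 0.$
Hence $P T (Z) = q T (Z) + O (r \dt) = O (r \dt).$
Together with~(\ref{Eq-Key}) for $Y = \Th (f'),$ this yields
\begin{equation}\label{Eq-Mult}
P \big( \Phi (f) \Phi (f') - \Phi (f f') \big) = O (r \dt).
\end{equation}
Finally, set $y_s = T (\Theta (s)).$
Since $\Theta (s) \Th (f) = \Theta (s f) = \Th (s \cdot f) \Theta (s),$
(\ref{Eq-Key}) gives
\begin{equation}\label{Eq-Cov}
y_s \Phi (f) = \Phi (s \cdot f) y_s + O (r \dt).
\end{equation}

We now return from $M_I (B)$ to~$B.$
By~(\ref{Eq-T}), up to errors $O_n (\dt)$ we have
$T (W)^* T (W) = 1,$ $T (W) T (W)^* = P,$ and $P T (W) = T (W).$
So, with $w_0 = P T (W),$ the column $w = w_0 (w_0^* w_0)^{-1/2}$ is an
isometry, and $w = T (W) + O_n (\dt).$
The projection $P - w w^*$ has norm less than~$1,$ so $w w^* = P.$
Define
\[
\ph' (f) = w^* \Phi (f) w
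\quad {\mbox{and}} \quad
b_s = w^* y_s w.
\]
By (\ref{Eq-Comm}), (\ref{Eq-Mult}), and~(\ref{Eq-Cov}),
\begin{equation}\label{Eq-New}
\ph' (f) \ph' (f') = \ph' (f f') + O (r \dt),
\qquad
b_s \ph' (f) = \ph' (s \cdot f) b_s + O (r \dt).
\end{equation}
Using $w w^* = T (Q) + O (\dt)$ and~(\ref{Eq-Size}), we see that
$b_s^* b_s$ and $b_s b_s^*$ are equal to
$w^* q w + O (\dt) = 1 + O (\dt).$
For the same reason, $b_{s_1} \cdots b_{s_p} = 1 + O (\dt)$ whenever
$p \leq l_0$ and $s_1 \cdots s_p = 1.$
Let $u_s'$ be the unitary part of~$b_s.$
Then $u_s' = b_s + O (\dt),$ so $\rho' = O (\dt).$
The second estimate in~(\ref{Eq-New}) and its adjoint show that
$b_s^* b_s$ commutes with $\ph' (f)$ up to $O (r \dt).$
By the power series, so does $(b_s^* b_s)^{-1/2}.$
Thus (\ref{Eq-New}) holds with $u_s'$ in place of~$b_s,$ and
$\mu' = O (r \dt).$

Since $W^* \Th (f) W = f$ and $W^* \Theta (s) W = s,$ the estimate
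$w = T (W) + O_n (\dt)$ shows that the system has moved by $O_n (\dt).$
All the formulas commute with homomorphisms.
Suppose the system is homogeneous, and say that a matrix has degree $g$
if its $(i, j)$ entry is in $B_{g_i^{-1} g g_j}$ for all $i$ and~$j.$
The matrices of degree~$1$ form a unital C*-algebra containing $q,$ $P,$
and $\Phi (f),$ and $y_s$ has degree~$s.$
The $i$th entry of $w$ is in $B_{g_i^{-1}}.$
So $(\ph', u')$ is homogeneous.
\end{proof}

For the second part, we replace an edge of the Cayley graph by an
average of long paths running toward a boundary point and back.
The error along such a path is of order $n \rho,$ but after cancellation
these errors have total weight of order $1 / n^2.$

\begin{lem}\label{L-B}
For each $n \geq 1$ there is a natural rule, defined for $\dt$
sufficiently small depending on~$n,$ which moves systems a distance
$O_n (\dt)$ and satisfies
\[
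\mu' = O_n (\mu)
\quad {\mbox{and}} \quad
\rho' = O (\rho / n) + O_n (\mu + \rho^2).
\]
\end{lem}

\begin{proof}
Take $m$ from Lemma~\ref{L-Folner}, and define $m_g^k \in L$ by
$m_g^k (x) = m_{g^{-1} x} (g^{-1} k).$
Then, pointwise on~$X,$
\begin{equation}\label{Eq-m}
h \cdot m_g^k = m_{h g}^{h k},
\qquad
\sum_k m_g^k = 1,
\qquad
\sum_k | m_g^k - m_1^k | = O (| g | / n).
\end{equation}
Below, $k$ and $l$ run over a ball of radius $O(n).$
Write $b \equiv b'$ for $b - b' = O_n (\mu + \rho^2).$
We keep $\ph' = \ph,$ and set
\[
b_s = \sum_{k, l} \ph (m_1^k m_s^l) \,
          v_k T (k^{-1} l) v_{s^{-1} l}^*.
\]

Call an element a \emph{loop} if it is a product of $O(n)$ factors
$u_s^{\pm 1}$ such that the corresponding product in $G$ is~$1,$ or is
an average of such products.
If $1 + \zeta$ is a loop, then
\begin{equation}\label{Eq-Loop}
\zeta = O (n \rho),
\qquad
\zeta^* \equiv - \zeta,
\qquad
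[\zeta, \ph (f)] = O_n (\mu \| f \|_L).
\end{equation}
These follow from~(\ref{Eq-Dehn}), unitarity of the products, and
approximate covariance, respectively.
Since $T (g) = \frac{1}{2} (v_g + v_{g^{-1}}^*),$ the element
$v_k T (k^{-1} l) v_{s^{-1} l}^* u_s^*$ is a loop.
So $b_s u_s^* = 1 + \xi,$ with $\xi = O_n (\rho)$ and
$\xi^* \equiv - \xi.$
Hence $b_s$ is invertible and $b_s^* b_s \equiv 1.$
Let $u_s'$ be its unitary part.
Then $u_s' \equiv b_s$ and $u_s' = u_s + O_n (\dt).$
This rule is natural.
For $\| f \|_L \leq 1$ we have
$b_s \ph (f) = \ph (s \cdot f) b_s + O_n (\mu).$
This estimate passes to the unitary part as in the previous proof, so
$\mu' = O_n (\mu).$

It remains to estimate~$\rho'.$
Let $s_1 \cdots s_p = 1$ with $p \leq l_0.$
Set $t_j = s_1 \cdots s_j$ and $z_j = u_{s_1} \cdots u_{s_j},$ with
$t_0 = 1$ and $z_0 = 1.$
Define loops by
\[
1 + \alpha (k, l) = v_k T (k^{-1} l) v_l^*
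\quad {\mbox{and}} \quad
1 + \beta_j (k) = z_j v_{t_j^{-1} k} v_k^*.
\]
Move $z_{j - 1}$ past the values of~$\ph,$ and translate the indices of
summation by~$t_{j - 1}.$
By (\ref{Eq-m}) and~(\ref{Eq-Loop}), we get
\begin{align*}
z_{j - 1} b_{s_j} z_j^*
& \equiv \sum_{k, l} \ph (m_{t_{j - 1}}^k m_{t_j}^l)
   \big( 1 + \beta_{j - 1} (k) \big) \big( 1 + \alpha (k, l) \big)
   \big( 1 + \beta_j (l) \big)^* \\
& \equiv 1 + H_{j - 1} - H_j
   + \sum_{k, l} \ph (m_{t_{j - 1}}^k m_{t_j}^l) \alpha (k, l),
\end{align*}
where $H_j = \sum_k \ph (m_{t_j}^k) \beta_j (k).$
Here $H_0 = 0$ and $H_p = z_p - 1.$
Multiply these relations for $j = 1, \ldots, p,$ and then multiply on
the right by~$z_p.$
The terms $H_j$ cancel, leaving
\begin{equation}\label{Eq-Prod}
b_{s_1} \cdots b_{s_p} - 1
 \equiv \sum_{k, l}
  \ph \Big( \sum_{j = 1}^p m_{t_{j - 1}}^k m_{t_j}^l \Big) \alpha (k, l).
\end{equation}
Write $m_{t_j}^k = m_1^k + e_j^k$ and $e^k = \sum_j e_j^k.$
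Since $e_0^k = e_p^k = 0,$
\[
\sum_{j = 1}^p m_{t_{j - 1}}^k m_{t_j}^l
 = \big( p \, m_1^k m_1^l + e^k m_1^l + m_1^k e^l \big) + c_{k, l},
\qquad
c_{k, l} = \sum_{j = 1}^p e_{j - 1}^k e_j^l.
\]
The expression in parentheses is symmetric in $k$ and~$l,$ while
$\alpha (l, k) = \alpha (k, l)^* \equiv - \alpha (k, l).$
So only $c_{k, l}$ contributes to~(\ref{Eq-Prod}).
By~(\ref{Eq-m}), $\sum_{k, l} | c_{k, l} | = O (1 / n^2)$ pointwise.

Choose $\eta > 0$ with $\sum_{k, l} \eta \leq 1 / n^2.$
Define real Lipschitz functions by
$f_{k, l} = (| c_{k, l} | + \eta)^{1/2}$ and
$f_{k, l}' = c_{k, l} / f_{k, l}.$
They do not depend on the system.
Both $\sum f_{k, l}^2$ and $\sum (f_{k, l}')^2$ are $O (1 / n^2)$
pointwise.
By~(\ref{Eq-Pos}), both $\sum \ph (f_{k, l})^2$ and
$\sum \ph (f_{k, l}')^2$ have norm $O (1 / n^2) + O_n (\mu).$
By (\ref{Eq-Loop}) and~(\ref{Eq-Prod}),
\[
u_{s_1}' \cdots u_{s_p}' - 1
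 \equiv \sum_{k, l} \ph (f_{k, l}) \alpha (k, l) \ph (f_{k, l}').
\]
The right side is the product of a row, a diagonal matrix of norm
$O (n \rho),$ and a column.
Its norm is therefore $O (\rho / n) + O_n (\mu).$
\end{proof}

\begin{thm}\label{T-Stab}
Let $G$ be an infinite hyperbolic group, with $S$ and $d$ as in
Notation~\ref{N-Hyp}.
There are $\dt_0 > 0$ and $K < \infty$ such that every system of defect
$\dt \leq \dt_0,$ in any unital C*-algebra~$B,$ is within distance
$K \dt$ of an exact system in~$B.$
The exact system can be chosen so that:
\begin{enumerate}
\item\label{St1}
It is homogeneous if the given system is.
\item\label{St2}
It has the same image as the given system in every quotient of $B$ in
which the given system becomes exact.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma~\ref{L-A} with an integer~$n_1,$ and then Lemma~\ref{L-B}
with an integer~$n_2.$
There are a constant $K_0$ independent of both, and a constant $K_1$
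depending only on~$n_2,$ such that for small $\dt$ the resulting system
has defect at most
\[
K_0 \dt / n_2 + K_1 \big( a^{- n_1} \dt + \dt^2 \big).
\]
Choose first~$n_2,$ then~$n_1,$ and then~$\dt_0,$ so that the rules are
defined and this expression is at most $\dt / 2$ for $\dt \leq \dt_0.$
We obtain a natural rule which halves the defect and moves systems by at
most $K_2 \dt,$ for some constant~$K_2.$
Its iterates converge to an exact system at distance at most
$2 K_2 \dt.$
The spaces $B_g$ are closed, so (\ref{St1}) holds.
The rule commutes with quotient maps and does not move exact systems,
so (\ref{St2}) holds.
\end{proof}

Here is the commutative case.

\begin{cor}\label{C-Top}
Let $G$ act on a compact Hausdorff space~$Y.$
Let $\xi \colon Y \to \partial G$ be continuous, with
$d (\xi (s y), s \xi (y)) \leq \dt \leq \dt_0$ for all $s \in S$ and
$y \in Y.$
Then there is a continuous equivariant map $Y \to \partial G$ at uniform
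distance $O (\dt)$ from~$\xi.$
\end{cor}

\begin{proof}
The formulas $\ph (f) = f \circ \xi$ and $u_s = U_s$ define a
homogeneous system in $C(Y) \rtimes G$ of defect at most~$\dt.$
Let $(\ph', u')$ be as in Theorem~\ref{T-Stab}.
Then $\ph' (f) = f \circ \xi'$ for a continuous map~$\xi'.$
Since $u_s' \in C(Y) U_s$ acts on $C(Y)$ in the same way as~$U_s,$ this
map is equivariant.
The estimate follows by applying $\ph - \ph'$ to the functions
$d (\cdot, x).$
\end{proof}

Taking $Y$ to be $\partial G$ with a perturbed action gives the
semiconjugacy in Theorem~1.1 of~\cite{MMW}.
Taking $Y$ to be the Stone-\v{C}ech compactification of $G$ gives the
shadowing property of~\cite{Do}.

\section{Cocycle and graded semiprojectivity}\label{S-Sj}

We now pass from stability to lifting.
For infinite groups, we understand graded semiprojectivity as in
Definition~6.8 of~\cite{Ph}, using the gradings of~\cite{Ex} and working
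in the unital category.

\begin{thm}\label{T-Sj}
Let $G$ be an infinite hyperbolic group.
Then:
\begin{enumerate}
\item\label{Sj1}
The action of $G$ on $C(\partial G)$ is cocycle semiprojective.
\item\label{Sj2}
$C(\partial G) \rtimes G$ is graded semiprojective.
\item\label{Sj3}
$C(\partial G) \rtimes G$ is semiprojective.
\end{enumerate}
\end{thm}

\begin{proof}
Let $B$ be weakly graded, let $J_0 \subset J_1 \subset \cdots$ be ideals
in~$B,$ and let $J$ be the closure of their union.
We claim that every exact homogeneous system $(\ph, u)$ in $B / J$ lifts
to an exact homogeneous system in some $B / J_n.$

By the Choi-Effros theorem~\cite{CE}, $\ph$ lifts to a unital completely
positive map $C(X) \to B_1.$
By Lemma~\ref{L-Lift}, each $u_s$ lifts to an element of~$B_s.$
These elements are invertible in some $B / J_{n_0},$ and there we
replace them by their unitary parts.
We now have compatible homogeneous systems in the algebras $B / J_n,$
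for $n \geq n_0,$ all lifting $(\ph, u).$
Each of the norms in the definition of the defect decreases to zero as
$n \to \infty,$ and depends continuously on $f, f' \in C(X).$
The unit ball of $L$ is compact in $C(X),$ so the defects tend to zero
by Dini's theorem.
For large~$n,$ Theorem~\ref{T-Stab} gives an exact homogeneous system in
$B / J_n$ with the same image in $B / J.$
This proves the claim.

Part~(\ref{Sj2}) is the claim for graded algebras, and part~(\ref{Sj3})
is the claim with $B_g = B$ for all~$g.$
For part~(\ref{Sj1}), let $C$ and $J_n$ be as in Definition~\ref{D-Sj}.
Apply the claim to $B = C \rtimes G,$ with $B_g = C U_g$ and with the
ideals $J_n \rtimes G.$
The quotients are $(C / J_n) \rtimes G$ and $(C / J) \rtimes G,$ and
exact homogeneous systems in them are the same as cocycle morphisms.
\end{proof}

\section{A characterization of hyperbolic groups}\label{S-Conv}

In this section $G$ is again an arbitrary countable group.
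We show that a cocycle semiprojective action on an algebra with a trace
forces $G$ to be hyperbolic.
The trace need not be invariant.
The argument is modeled on Gersten's characterization of hyperbolicity
by $\ell^{\infty}$-cohomology~\cite{Ge}; see also~\cite{MPSV}.

\begin{ntn}\label{N-Det}
Let $(A, \alpha)$ be a $G$-algebra with a tracial state~$\tau.$
Define an equivariant homomorphism
$\iota \colon A \to \ell^{\infty} (G, A)$ by
$\iota (b) (x) = \alpha_x (b).$
In $\ell^{\infty} (G, A)$ the cocycle identity reads
$c_{g h} (x) = c_g (x) c_h (x g).$
For any scalar valued cocycle~$c,$ the pair $(\iota, c)$ is a cocycle
morphism.

For a continuous path $u \colon [0, 1] \to A$ of unitaries, let
\[
\Delta (u) = \frac{1}{i} \sum_j
   \tau \big( \log ( u (\theta_{j - 1})^* u (\theta_j) ) \big)
   \in {\mathbb{R}},
\]
computed with any sufficiently fine partition $(\theta_j)$ of $[0, 1].$
This is the determinant of~\cite{HS}, up to normalization.
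It is invariant under homotopy with fixed endpoints, and additive for
pointwise products.
For a scalar path it is the change of argument.
If $\| u (\theta) - 1 \| \leq 1$ for all~$\theta,$ then
$| \Delta (u) | = | \tau (\log u (1) - \log u (0)) | \leq 2 \pi / 3.$
\end{ntn}

\begin{lem}\label{L-FG}
If some $G$-algebra $A$ with a tracial state is cocycle semiprojective,
then $G$ is finitely generated.
\end{lem}

\begin{proof}
Otherwise $G$ is the union of a strictly increasing sequence of
subgroups $G_0 \subset G_1 \subset \cdots.$
Let $\nu (x)$ be the least $n$ with $x \in G_n.$
Let $Y$ be the product of copies of the closed unit disk, with
coordinates $z_0, z_1, \ldots.$
Let $Y_n \subset Y$ be the set where $| z_0 | = \cdots = | z_n | = 1,$
and set $Y_{\infty} = \bigcap_n Y_n.$
Take $C = C (Y, \ell^{\infty} (G, A)),$ and let $J_n$ be the ideal of
functions vanishing on~$Y_n.$
For $z \in Y_{\infty}$ set
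\[
c_g (z) (x) = z_{\nu (x)}^{-1} z_{\nu (x g)}.
\]
This is $1$ if $\nu (x) > \nu (g),$ and otherwise involves only the
coordinates up to $\nu (g).$
So $c_g$ is norm continuous in~$z,$ and $(\iota, c)$ is a cocycle
morphism to $C / J.$

Suppose that it lifts to $C / J_n.$
Choose $g$ with $\nu (g) = n + 1,$ take $x = 1,$ and set all coordinates
other than $z_{n + 1}$ equal to~$1.$
The lift then extends the loop $z_{n + 1} \mapsto z_{n + 1} 1_A$ to a
unitary valued function on the disk.
This is impossible, since the loop has $\Delta = 2 \pi.$
\end{proof}

We use the following criterion of Bonk~\cite{Bo}.
In a geodesic metric space, a \emph{$t$-detour} is a path which avoids
the ball of radius $t$ about some point on a geodesic joining its
endpoints.
Let $\omega (t)$ be the infimum of the lengths of the $t$-detours.
If $\omega (t) / t \to \infty$ as $t \to \infty,$ then the space is
Gromov hyperbolic.

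\begin{lem}\label{L-Hyp}
If some $G$-algebra $A$ with a tracial state is cocycle semiprojective,
then $G$ is hyperbolic.
\end{lem}

\begin{proof}
By Lemma~\ref{L-FG} there is a finite symmetric generating set~$S.$
Suppose that the Cayley graph is not hyperbolic.
Apply Bonk's criterion, and move the points involved to nearby vertices.
We get a constant~$M,$ positive integers $t_n \to \infty,$ geodesics from
vertices $p_n$ to vertices~$q_n,$ and vertices $z_n$ on these geodesics,
such that $p_n$ is joined to $q_n$ by an edge path of length at most
$M t_n$ which stays at distance at least $t_n$ from~$z_n.$
Let $\lambda_n$ be the closed path which follows the geodesic and
returns along this detour.
It has at most $2 M t_n$ edges.

For $x, y \in G$ set
\[
f_n (x) = \max (0, t_n - | z_n^{-1} x |),
\qquad
k_n (x) = | p_n^{-1} x |,
\]
and $a_n (x, y) = f_n (x) (k_n (y) - k_n (x)).$
The functions $f_n$ and $k_n$ are $1$-Lipschitz, and
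\[
a_n (x, y) + a_n (y, z) - a_n (x, z)
 = (f_n (y) - f_n (x)) (k_n (z) - k_n (y)).
\]
Hence
\begin{equation}\label{Eq-Curv}
| a_n (x, x g) + a_n (x g, x g h) - a_n (x, x g h) | \leq | g | | h |.
\end{equation}
The function $f_n$ vanishes on the detour, and $k_n$ increases by one
along each edge of the geodesic.
So the sum of $a_n$ over the edges of $\lambda_n$ is
$\sum_{| j | \leq t_n} (t_n - | j |) = t_n^2.$

Take $C = \prod_n C ([0, 1], \ell^{\infty} (G, A)),$ and let $J_m$ be
the sum of the first $m$ factors.
Define unitaries in the $n$th factor by
\[
c_g^{(n)} (\theta) (x)
 = \exp \big( i \theta \, t_n^{-1/2} a_n (x, x g) \big).
\]
They are norm continuous in~$\theta,$ since
$| a_n (x, x g) | \leq t_n | g |.$
By~(\ref{Eq-Curv}) they define a cocycle $c$ in $C / J,$ and
$(\iota, c)$ is a cocycle morphism.
Lifting it gives, for all large~$n,$ an exact cocycle $b^{(n)}$ in the
$n$th factor such that $\| b_s^{(n)} - c_s^{(n)} \| \leq 1$ for
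$s \in S.$
For every edge $(x, x s),$ therefore,
\[
\big| \Delta \big( \theta \mapsto b_s^{(n)} (\theta) (x) \big)
   - t_n^{-1/2} a_n (x, x s) \big| \leq 2 \pi / 3 < 3.
\]
By the cocycle identity, the ordered product of these paths of unitaries
along $\lambda_n$ is the constant path~$1.$
So their determinants add up to zero.
Summing over the edges of $\lambda_n$ gives $t_n^{3/2} \leq 6 M t_n,$
which is false for large~$n.$
\end{proof}

\begin{thm}\label{T-Main}
Let $G$ be a countable group.
The following are equivalent:
\begin{enumerate}
\item\label{M1}
$G$ is word hyperbolic.
\item\label{M2}
$G$ has a cocycle semiprojective action on $C(X)$ for some nonempty
compact metrizable space~$X.$
\item\label{M3}
$G$ has a cocycle semiprojective action on some unital C*-algebra with a
tracial state.
\end{enumerate}
\end{thm}

\begin{proof}
Assume~(\ref{M1}).
If $G$ is infinite, then (\ref{M2}) holds with $X = \partial G,$ by
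Theorem~\ref{T-Sj}.
If $G$ is finite, take $X$ to be a point.
A cocycle morphism from $\C$ to $C / J$ is the same as a unital graded
homomorphism $C^*(G) \to (C / J) \rtimes G.$
By Theorem~6.9 of~\cite{Ph}, $C^*(G)$ is graded semiprojective, so this
homomorphism has a graded lift to some $(C / J_n) \rtimes G.$
After increasing~$n,$ the lift is unital.
Thus (\ref{M2}) holds.
Clearly (\ref{M2}) implies~(\ref{M3}), and (\ref{M3})
implies~(\ref{M1}) by Lemma~\ref{L-Hyp}.
\end{proof}

We leave two questions open.

\begin{pbm}
Does Theorem~\ref{T-Main} hold for second countable locally compact
groups, with continuous cocycles?
In particular, is the action of ${\mathrm{SO}} (n + 1, 1)$ on $C(S^n)$
cocycle semiprojective?
\end{pbm}

\begin{pbm}
By Lemma~\ref{L-Hyp}, if $C^*(G)$ is graded semiprojective then $G$ is
hyperbolic.
Must $G$ be virtually free?
\end{pbm}

\end{document}
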